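\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Wa}{\mathcal{W}}

\begin{document}

\title{A short proof of the Taylor expansion of\\ stochastic matrix Riccati diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
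\maketitle

\begin{abstract}
Bishop, Del Moral and Niclas showed that matrix Riccati diffusions admit non-asymptotic Taylor expansions of every order in the noise parameter. We give a short, self-contained proof of their theorem. It\^o's formula, applied to a Gaussian relative entropy, shows that the diffusion stays close to the deterministic Riccati flow. All higher orders then follow by repeated substitution in three quadratic identities. The proof also gives more: the remainder estimates are uniform in time for unstable drift matrices, the constants are polynomial in the initial state and its inverse, and detectability replaces full observation.

\medskip
\noindent{\em R\'esum\'e:}
Nous donnons une preuve courte des d\'eveloppements de Taylor de Bishop, Del Moral et Niclas pour les diffusions de Riccati matricielles. Elle repose sur une estimation d'entropie relative et trois identit\'es quadratiques, et contr\^ole les restes uniform\'ement en temps.
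\end{abstract}

\section{Introduction}

The error covariance of a Kalman-Bucy filter solves a matrix Riccati equation. The sample covariance of an ensemble Kalman-Bucy filter solves a random perturbation of that equation. This article is about the dependence of the perturbed solution on the size of the noise.

Given $(r\times r)$-matrices $A,R,S$, with $R$ and $S$ symmetric, we set
$$
\Lambda(Q):=AQ+QA'+R-QSQ,\qquad \Sigma(Q):=R+QSQ,\qquad
\sigma(Q)\cdot w:=\left[Q^{1/2}\,w\,\Sigma(Q)^{1/2}\right]_{sym},
$$
where $w'$ is the transpose of the matrix $w$ and $w_{sym}=(w+w')/2$. The Riccati diffusion is the solution of
\begin{equation}\label{sde}
dQ_t=\Lambda(Q_t)\,dt+\epsilon\,d\MM^{\epsilon}_t
\qquad\mbox{with}\qquad
\MM^{\epsilon}_t:=\int_0^t\sigma(Q_s)\cdot d\Wa_s .
\end{equation}
Here the $r^2$ entries of $\Wa$ are independent Brownian motions, $\epsilon$ is a small real number, and $Q_0$ is a given positive definite matrix. We write $\phi^{\epsilon}_t=Q_t$, and $\phi_t=P_t$ for the solution with $\epsilon=0$ and the same initial state. Throughout we assume that
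\begin{equation}\label{hyp}
R>0,\qquad S\geq 0,\qquad A-KS\ \mbox{ is Hurwitz for some matrix $K$}.
\end{equation}
The last condition is detectability. It holds for every $A$ when $S>0$, with $K=(A+I)S^{-1}$.

For $R,S>0$, the main theorem of Bishop, Del Moral and Niclas \cite[Theorem 1.1]{bdn} is the expansion
\begin{equation}\label{taylor}
\phi^{\epsilon}_t=\phi_t+\sum_{1\leq k<n}\frac{\epsilon^k}{k!}\,\partial^k\phi_t+\overline{\partial}^{\,n}\phi^{\epsilon}_t ,
\end{equation}
with time-uniform estimates of the coefficients and path-space estimates of the remainder. The remainder estimates grow exponentially in time when $A$ is unstable. Small noise expansions are classical for equations with regular coefficients \cite{fw,as}. The difficulty with (\ref{sde}) is that $\sigma$ is not smooth at the boundary of the positive cone and grows like $\Vert Q\Vert^{3/2}$, so that $Q_t$ may have heavy tails.

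The proof in \cite{bdn} constructs the coefficients by one induction and decomposes the remainders by another. It relies on a Fa\`a di Bruno formula with remainder, on bounds for all Fr\'echet derivatives of the square root \cite{dn}, on a tensor calculus for matrix martingales, on the stability theory of Riccati flows \cite{bd17}, and on separate moment and first order estimates. Time-uniform fluctuation and bias estimates for unstable $A$ were later obtained in dimension one \cite{bdkr}, and in any dimension when $S>0$ \cite{bd19}. For the matrix expansion at all orders the survey \cite{bd23} refers to \cite{bdn}, and we know of no other proof.

The proof given here needs none of these tools. It has two steps.
\begin{itemize}
\item We apply It\^o's formula to the relative entropy between the centered Gaussian laws with covariances $Q_t$ and $P_t$. The matrix $A$ cancels, and the entropy dissipation absorbs the noise. This one computation gives existence, positivity, moments and the estimate $Q_t-P_t=O(\epsilon)$.
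\item The fluctuations of $Q_t$, $Q_t^{1/2}$ and $\Sigma(Q_t)^{1/2}$ solve a closed system of three quadratic equations. Substituting an expansion of order $n$ in this system returns an expansion of order $n+1$. The coefficients, the remainders and their bounds are produced together, and $\sigma$ is never differentiated.
\end{itemize}
From stochastic analysis we use only It\^o's formula, the Burkholder-Davis-Gundy inequality, and local existence and uniqueness for equations with locally Lipschitz coefficients.

Several ingredients come from earlier work. Relative entropy was used to study filter stability in \cite{coc}, and it is estimated for pairs of Kalman-Bucy filters in \cite{dt}. The log-determinant is the usual device for keeping Wishart-type processes away from the boundary \cite{bru,mps}. The quadratic identity for square roots in Lemma~\ref{lem-root} is the starting point of \cite{dn}. Lemma~\ref{lem-ricc} collects standard arguments of linear filtering theory (see \cite{wonham}), and the variation of constants formula behind Lemma~\ref{lem-lin} is also used in \cite{bdn}. Successive substitution is of course an old method. Our contribution is the entropy estimate of Proposition~\ref{prop-entropy}, which we have not found in the literature, and the reduction of the theorem to the system (\ref{system}).

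The rest of this section states the results. Section~\ref{sec-det} contains two deterministic lemmas, and Section~\ref{sec-stoch} two stochastic estimates. The expansion is derived from them in Section~\ref{sec-proof}.

\subsection{Some basic notation}

Let $\Sa_r^+$ be the open cone of positive definite matrices. We write $\Vert\cdot\Vert$ for the Frobenius norm and $\Vert\cdot\Vert_2$ for the spectral norm. A linear map on $(r\times r)$-matrices, such as $\sigma(Q)$, is viewed as an $(r^2\times r^2)$-matrix. All processes are continuous and adapted. For a matrix valued process $X$ we put
$$
\vertiii{X_t}_m:=\EE\left[\Vert X_t\Vert^m\right]^{1/m}
\qquad\mbox{and}\qquad
\vertiii{X}_{t,m}:=\EE\Big[\sup_{s\leq t}\Vert X_s\Vert^m\Big]^{1/m}.
$$
The constants $c,q$ may change between occurrences. They depend on the model and on the orders $m,n$, but never on $(t,\epsilon,Q_0)$. The symbol $\vert Q_0\vert$ stands for any quantity of the form
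$$
\vert Q_0\vert=c\,\left(1+\Vert Q_0\Vert+\Vert Q_0^{-1}\Vert\right)^q .
$$
As in \cite{bdn}, a map $\epsilon\mapsto X^{\epsilon}$ is called {\em smooth} if there are processes $\partial^kX$ not depending on $\epsilon$, with $\partial^0X=X^0$, such that the remainders
$$
\overline{\partial}^{\,n}X^{\epsilon}:=X^{\epsilon}-\sum_{0\leq k<n}\frac{\epsilon^k}{k!}\,\partial^kX
$$
satisfy $\vertiii{\overline{\partial}^{\,n}X^{\epsilon}}_{t,m}=O(\epsilon^n)$ as $\epsilon\to0$, for all $m,n,t$.

\subsection{Statement of the main results}

\begin{theo}\label{theo-main}
Assume (\ref{hyp}) and let $Q_0\in\Sa_r^+$. When $2r\epsilon^2\leq1$, equation (\ref{sde}) has a unique strong solution, which stays in $\Sa_r^+$. The maps $\epsilon\mapsto\phi^{\epsilon}$ and $\epsilon\mapsto\MM^{\epsilon}$ are smooth. For any $m\geq2$ and $n\geq1$ there is some $\epsilon_{m,n}>0$, independent of $Q_0$, such that for all $t\geq0$ and $0<\vert\epsilon\vert\leq\epsilon_{m,n}$,
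\begin{align}
\vertiii{X_t}_m\vee\left[(1+t)^{-1/m}\,\vertiii{X}_{t,m}\right]&\leq\vert Q_0\vert
&&\mbox{for}\quad X\in\left\{\partial^n\phi,\ \epsilon^{-n}\,\overline{\partial}^{\,n}\phi^{\epsilon}\right\},\label{main-phi}\\
\vertiii{X}_{t,m}&\leq\sqrt{t}~\vert Q_0\vert
&&\mbox{for}\quad X\in\left\{\partial^{n-1}\MM,\ \epsilon^{1-n}\,\overline{\partial}^{\,n-1}\MM^{\epsilon}\right\}.\label{main-M}
\end{align}
\end{theo}

We prove this in Section~\ref{sec-proof-theo}. The smoothness assertion, together with the two estimates of the following corollary, is Theorem 1.1 of \cite{bdn}. There $\overline{e}(t)=c\,(1+t^l)\,(1\vee e^{k\rho(A)t})$ for some constants $k,l$, where $\rho(A)$ is the logarithmic norm of $A$.

\begin{cor}\label{cor-bdn}
For any $m,n\geq1$, $\delta>0$ and $t\geq0$ we have
\begin{equation}\label{bdn-1}
\vertiii{\partial^n\phi_t}_m\vee\left[(1+t)^{-n/2}\left(\vertiii{\partial^n\phi}_{t,m}\vee\vertiii{\partial^{n-1}\MM}_{t,m}\right)\right]
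\leq c_{\delta}\left(1+\Vert Q_0^{-1}\Vert^q\right)e^{\delta\Vert Q_0\Vert},
\end{equation}
where $c_{\delta}$ depends only on $(\delta,m,n)$ and the model. For $0<\epsilon\leq\epsilon_{m\vee2,n}$ we also have
\begin{equation}\label{bdn-2}
\vertiii{\epsilon^{-n}\,\overline{\partial}^{\,n}\phi^{\epsilon}}_{t,m}\vee\vertiii{\epsilon^{1-n}\,\overline{\partial}^{\,n-1}\MM^{\epsilon}}_{t,m}\leq\overline{e}(t)\,\vert Q_0\vert .
\end{equation}
\end{cor}

The bias estimate that \cite{bdn} deduces from (\ref{bdn-2}) now holds uniformly in time: for $\vert\epsilon\vert\leq\epsilon_{2,4}$,
\begin{equation}\label{bias}
\sup_{t\geq0}\,\Big\Vert\,\EE(\phi^{\epsilon}_t)-\phi_t-\frac{\epsilon^2}{2}\,\EE(\partial^2\phi_t)\Big\Vert\leq\epsilon^4\,\vert Q_0\vert .
\end{equation}
Both consequences are checked in Section~\ref{sec-proof-cor}. The other theorems of \cite{bdn}, which allow singular or random initial states, are neither used nor reproved here.

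\subsection{Ensemble Kalman-Bucy filters}

Consider a linear-Gaussian filtering problem with signal drift $A$, signal noise covariance $R$, observation matrix $B$ and observation noise covariance $R_V$. The sample covariance of the ensemble Kalman-Bucy filter with $N+1$ particles satisfies (\ref{sde}) with $\epsilon=2/\sqrt N$ and $S=B'R_V^{-1}B$; see \cite{dt,bdn}. The condition $S>0$ requires $B$ to be injective, whereas (\ref{hyp}) allows partial observations. Conditionally on a positive definite initial sample covariance, Theorem~\ref{theo-main} is thus a time-uniform expansion in powers of $N^{-1/2}$ for every detectable model with $R>0$. By Proposition~\ref{prop-entropy}, the first order $\LL_m$-estimate holds once $N\geq8\,(m\vee r)$. Recent time-uniform error estimates in discrete time can be found in \cite{dnr,csw}.

\section{Some deterministic estimates}\label{sec-det}

\subsection{Matrix square roots}

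For $P\in\Sa_r^+$ let $L_P$ be the linear map $L_P(w):=P^{1/2}w+wP^{1/2}$. The second inequality below is a weak form of the Ando-van Hemmen inequality \cite{ha}.

\begin{lem}\label{lem-root}
Let $P,Q\in\Sa_r^+$ with $P\geq\kappa^{-1}I$ for some $\kappa>0$, and set $\Delta:=Q^{1/2}-P^{1/2}$. Then $L_P$ is invertible, and
$$
\Vert L_P^{-1}(w)\Vert\leq\sqrt{\kappa}\,\Vert w\Vert,\qquad
\Vert\Delta\Vert\leq\sqrt{\kappa}\,\Vert Q-P\Vert,\qquad
\Delta=L_P^{-1}\left(Q-P-\Delta^2\right).
$$
\end{lem}

\begin{proof}
For $C\geq0$ we have $\tr\big(w'(P^{1/2}w+wC)\big)\geq\kappa^{-1/2}\Vert w\Vert^2$, so that $\Vert w\Vert\leq\sqrt{\kappa}\,\Vert P^{1/2}w+wC\Vert$. Taking $C=P^{1/2}$ gives invertibility and the first inequality. Taking $C=Q^{1/2}$ and $w=\Delta$ gives the second, since $P^{1/2}\Delta+\Delta Q^{1/2}=Q-P$. The identity is a rewriting of $Q=(P^{1/2}+\Delta)^2$.
\end{proof}

\subsection{The Riccati flow}

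Set $A_t:=A-P_tS$, and let $E_{s,t}$ be its transition matrix: $\partial_sE_{s,t}=-E_{s,t}A_s$ and $E_{t,t}=I$.

\begin{lem}\label{lem-ricc}
The flow $P_t$ exists in $\Sa_r^+$ for all $t\geq0$. There is a number $\kappa\geq1$ of the form $\kappa=c\,(1+\Vert Q_0\Vert+\Vert Q_0^{-1}\Vert)$ such that for all $0\leq s\leq t$,
\begin{gather}
\kappa^{-1}I\leq P_t\leq\kappa I,\qquad R\geq\kappa^{-1}(I+P_t),\qquad\tr(P_t^{-1}R+P_tS)\leq\kappa,\label{kappa}\\
\Vert E_{s,t}\Vert_2^2\leq\kappa^2\,e^{-(t-s)/\kappa}.\label{decay}
\end{gather}
\end{lem}

\begin{proof}
Let $F:=A-KS$ be Hurwitz. Completing the square gives
$$
\Lambda(P)=FP+PF'+R+KSK'-(P-K)S(P-K)'.
$$
Hence, as long as $P_t$ exists in $\Sa_r^+$, variation of constants yields
$$
P_t\leq e^{tF}Q_0\,e^{tF'}+\int_0^te^{sF}(R+KSK')\,e^{sF'}ds\leq c\,(1+\Vert Q_0\Vert)\,I .
$$
The inverse $P_t^{-1}$ solves the Riccati equation with $(-A',S,R)$ in place of $(A,R,S)$. The same argument, with $(I-A')R^{-1}$ in place of $K$, gives $P_t^{-1}\leq c\,(1+\Vert Q_0^{-1}\Vert)\,I$. So $P_t$ stays in a compact subset of $\Sa_r^+$, exists for all times, and satisfies (\ref{kappa}).

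Since $\partial_sP_s=A_sP_s+P_sA_s'+\Sigma(P_s)$ and $\Sigma(P_s)\geq R\geq P_s/\kappa$, we have
$$
\partial_s\left(e^{-s/\kappa}\,E_{s,t}P_sE_{s,t}'\right)=e^{-s/\kappa}\,E_{s,t}\left(\Sigma(P_s)-P_s/\kappa\right)E_{s,t}'\geq0 .
$$
Thus $E_{s,t}P_sE_{s,t}'\leq e^{-(t-s)/\kappa}P_t$, and (\ref{decay}) follows from (\ref{kappa}).
\end{proof}

We keep this value of $\kappa$ from now on.

\section{Stochastic matrix estimates}\label{sec-stoch}

\subsection{A relative entropy estimate}

\begin{prop}\label{prop-entropy}
Let $m\geq r$ and $0<2m\epsilon^2\leq1$. Then (\ref{sde}) has a unique strong solution, which stays in $\Sa_r^+$ for all times, and
$$
\sup_{t\geq0}\,\vertiii{Q_t-P_t}_m\leq10\,\kappa^3\sqrt{m}\;\vert\epsilon\vert .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem-root} the coefficients of (\ref{sde}) are locally Lipschitz on $\Sa_r^+$. There is therefore a unique strong solution up to the time at which it leaves every compact subset of $\Sa_r^+$. We work before that time and omit the time index.

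Let $x_1,\ldots,x_r>0$ be the eigenvalues of $P^{-1}Q$. Twice the Gaussian relative entropy is
$$
H:=\tr(P^{-1}Q)-r-\log\det(P^{-1}Q)=\sum_ih(x_i)\qquad\mbox{with}\qquad h(x):=x-1-\log x .
$$
The inequality $\log u\leq u-1$, at $u=\sqrt x$ and at $u=1/x$, gives
\begin{equation}\label{h}
(\sqrt x-1)^2\leq h(x)\leq(x-1)^2/x .
\end{equation}
In particular $\sqrt{x_i}\leq1+\sqrt H$ and $\vert x_i-1\vert\leq\sqrt{h(x_i)}\,(2+\sqrt H)$. Consequently
\begin{equation}\label{H-controls}
1\vee x_i\leq2\,(1+H)\qquad\mbox{and}\qquad
\Vert Q-P\Vert\leq\kappa\,\Vert P^{-1/2}QP^{-1/2}-I\Vert\leq\kappa\,(2\sqrt H+H).
\end{equation}

\medskip\noindent{\em It\^o's formula.}
The gradients of $H$ in $Q$ and in $P$ are $G:=P^{-1}-Q^{-1}$ and $\overline G:=P^{-1}-P^{-1}QP^{-1}$. Its Hessian in $Q$ is the quadratic form $w\mapsto\Vert Q^{-1/2}wQ^{-1/2}\Vert^2$ on symmetric matrices. Hence
$$
dH=\Big(-J+\frac{\epsilon^2}{2}\,T\Big)\,dt+\epsilon\,d\Na
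\qquad\mbox{with}\qquad d\Na:=\tr\left(G\,Q^{1/2}\,d\Wa\,\Sigma(Q)^{1/2}\right),
$$
where, writing $e_{kl}$ for the matrix units,
$$
J:=-\tr(G\,\Lambda(Q))-\tr(\overline G\,\Lambda(P))
\qquad\mbox{and}\qquad
T:=\sum_{k,l}\left\Vert\left[e_{kl}\,\Sigma(Q)^{1/2}Q^{-1/2}\right]_{sym}\right\Vert^2 .
$$
The terms of $J$ that contain $A$ add up to $-2\tr\big(A\,(QG+P\overline G)\big)$, which vanishes because $QG+P\overline G=0$.

To evaluate the other terms at a given time, write $P=CC'$ and $Q=C\,\mathrm{diag}(x_i)\,C'$. Then $C'GC=\mathrm{diag}(1-1/x_i)$ and $C'\overline GC=\mathrm{diag}(1-x_i)$. Let $a_i$ and $b_i$ be the diagonal entries of $C^{-1}R\,(C')^{-1}$ and $C'SC$. Those of $C^{-1}QSQ\,(C')^{-1}$ are then $x_i^2b_i$. By (\ref{kappa}) we have $a_i\geq1/\kappa$, $b_i\geq0$ and $\sum_i(a_i+b_i)\leq\kappa$. Therefore
\begin{align*}
J&=\sum_i\Big[\Big(\frac1{x_i}-1\Big)(a_i-x_i^2b_i)+(x_i-1)(a_i-b_i)\Big]
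=\sum_i(x_i-1)^2\Big(\frac{a_i}{x_i}+b_i\Big)\geq\frac H\kappa,\\
\partial_t\langle\Na\rangle&=\tr\left(GQG\,\Sigma(Q)\right)=\sum_i(x_i-1)^2\Big(\frac{a_i}{x_i}+x_ib_i\Big)\leq2\,(1+H)\,J,\\
T&\leq r\,\tr\left(Q^{-1}\Sigma(Q)\right)=r\sum_i\Big(\frac{a_i}{x_i}+x_ib_i\Big)\leq r\,(J+2\kappa).
\end{align*}
The first line uses (\ref{h}), and the second uses (\ref{H-controls}). The third uses $\Vert w_{sym}\Vert\leq\Vert w\Vert$, and then $1/x\leq(x-1)^2/x+2$ and $x\leq(x-1)^2+2$.

\medskip\noindent{\em Moments.}
Set $Y:=H+2m\epsilon^2$ and $y:=6m\kappa^2\epsilon^2$. Our assumptions give $Y\geq2m\epsilon^2(1+H)$ and $r\epsilon^2\leq m\epsilon^2\leq1/2$. The drift of $Y^m$ is $mY^{m-1}$ times
$$
-J+\frac{\epsilon^2}{2}\,T+\frac{(m-1)\,\epsilon^2}{2Y}\,\partial_t\langle\Na\rangle
\ \leq\ -J+\Big(\frac J4+m\kappa\epsilon^2\Big)+\frac J2
\ \leq\ \frac{y-Y}{4\kappa}.
$$
By convexity, $mY^{m-1}(y-Y)\leq y^m-Y^m$. So $e^{t/(4\kappa)}(Y_t^m-y^m)$ has nonpositive drift, and it starts below $0$ because $H_0=0$.

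For $j>y$ let $\tau_j$ be the first time at which $Y$ reaches $j$. As $h$ tends to infinity at $0$ and at $\infty$, the process $Q$ stays in a fixed compact subset of $\Sa_r^+$ until $\tau_j$. We may thus stop at $\tau_j$ and take expectations, which gives
$$
\EE\left[e^{(t\wedge\tau_j)/(4\kappa)}\,Y^m_{t\wedge\tau_j}\right]\leq e^{t/(4\kappa)}\,y^m .
$$
It follows that $\PP(\tau_j\leq t)\leq e^{t/(4\kappa)}(y/j)^m\to0$ as $j\to\infty$, so the solution is global. Fatou's lemma then yields $\EE(H_t^m)\leq\EE(Y_t^m)\leq y^m$. Finally, by (\ref{H-controls}) and $y\leq3\kappa^2$,
\[
\vertiii{Q_t-P_t}_m\leq\kappa\,\sqrt y\,(2+\sqrt y)\leq10\,\kappa^3\sqrt m\;\vert\epsilon\vert .\qedhere
\]
\end{proof}

\subsection{Linear matrix equations}

Let $f$ be a process of $(r\times r)$-matrices, and $g$ a process of linear maps on such matrices. For $m\geq2$, the Burkholder-Davis-Gundy and Minkowski inequalities give
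\begin{equation}\label{bdg}
\vertiii{\int_0^{\,\cdot}g_s\cdot d\Wa_s}_{t,m}^2\leq c\int_0^t\vertiii{g_s}_m^2\,ds .
\end{equation}
We denote by $\Ga(f,g)$ the solution $X$ of
$$
dX_t=\left(A_tX_t+X_tA_t'+f_t\right)dt+g_t\cdot d\Wa_t,\qquad X_0=0 .
$$
The operator $\Ga$ is linear in $(f,g)$ and does not depend on $\epsilon$.

\begin{lem}\label{lem-lin}
Let $m\geq2$, $X=\Ga(f,g)$ and $\theta:=\sup_{s\geq0}\left(\vertiii{f_s}_m+\vertiii{g_s}_m\right)$. For all $t\geq0$,
$$
\vertiii{X_t}_m\vee\left[(1+t)^{-1/m}\,\vertiii{X}_{t,m}\right]\leq c\,\kappa^4\,\theta .
$$
\end{lem}

\begin{proof}
We have $X_t=\int_0^tE_{s,t}\,(f_s\,ds+g_s\cdot d\Wa_s)\,E_{s,t}'$, and $E_{s,t}$ is deterministic. By (\ref{bdg}) and (\ref{decay}),
$$
\vertiii{X_t}_m\leq\theta\int_0^t\Vert E_{s,t}\Vert_2^2\,ds+c\,\theta\,\Big(\int_0^t\Vert E_{s,t}\Vert_2^4\,ds\Big)^{1/2}\leq c\,\kappa^3\theta .
$$
As $\Vert A_t\Vert_2\leq c\,\kappa$, the drift of $X$ is bounded in $\LL_m$ by $c\,\kappa^4\theta$. Integrating the equation from an integer time $j$ and using (\ref{bdg}) again, we get $\EE\big[\sup_{j\leq s\leq j+1}\Vert X_s\Vert^m\big]\leq(c\,\kappa^4\theta)^m$. It remains to sum over the integers $0\leq j\leq t$.
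\end{proof}

\section{Proof of the main results}\label{sec-proof}

\subsection{Proof of Theorem~\ref{theo-main}}\label{sec-proof-theo}

Existence, uniqueness and positivity are the case $m=r$ of Proposition~\ref{prop-entropy}, or Lemma~\ref{lem-ricc} if $\epsilon=0$.

\medskip\noindent{\em Expansions of order $n$.}
We consider families $X=(X^{\epsilon})$ of matrix valued processes, indexed by $Q_0$ and by $\epsilon$ with $0<2r\epsilon^2\leq1$. Call $X$ {\em bounded} if for every $m\geq2$ there is some $\epsilon_m>0$, independent of $Q_0$, such that
$$
\sup_{t\geq0}\,\vertiii{X^{\epsilon}_t}_m\leq\vert Q_0\vert\qquad\mbox{whenever}\qquad0<\vert\epsilon\vert\leq\epsilon_m .
$$
For $n\geq0$, let $\Ba_n$ be the class of families of the form
\begin{equation}\label{Bn}
X^{\epsilon}=\sum_{0\leq k<n}\epsilon^k\,X^{[k]}+\epsilon^n\,\overline X^{\,n,\epsilon},
\end{equation}
where the $X^{[k]}$ and $\overline X^{\,n}$ are bounded, and the $X^{[k]}$ do not depend on $\epsilon$. Thus $\Ba_0$ is the class of bounded families. The $X^{[k]}_t$ are determined successively as limits in $\LL_2$ when $\epsilon\to0$, so they do not depend on $n$. We use three rules.
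\begin{enumerate}
\item[(a)] A bounded family that does not depend on $\epsilon$ lies in every $\Ba_n$. If $X\in\Ba_n$, then $\epsilon X\in\Ba_{n+1}$.
\item[(b)] The class $\Ba_n$ is stable under sums and under fixed bilinear maps, such as matrix products. Indeed, $\Ba_0$ is stable by the Cauchy-Schwarz inequality. For general $n$, multiply out (\ref{Bn}) and put the terms of degree at least $n$ in the remainder.
\item[(c)] A linear operator that does not depend on $\epsilon$ and preserves $\Ba_0$ preserves every $\Ba_n$, since it acts on (\ref{Bn}) term by term.
\end{enumerate}
By (\ref{kappa}), rule (a) applies to the deterministic processes $P$, $P^{1/2}$ and $\Sigma(P)^{1/2}$. Rule (c) applies to $\Ga$ by Lemma~\ref{lem-lin}. It applies to $L_P^{-1}$ and $L_{\Sigma(P)}^{-1}$, acting at each time, by Lemma~\ref{lem-root}, since $P_t\geq\kappa^{-1}I$ and $\Sigma(P_t)\geq R\geq\kappa^{-1}I$.

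\medskip\noindent{\em Three quadratic equations.}
Define the families $Z,U,V$ by
$$
Q_t=P_t+\epsilon Z_t,\qquad Q_t^{1/2}=P_t^{1/2}+\epsilon U_t,\qquad\Sigma(Q_t)^{1/2}=\Sigma(P_t)^{1/2}+\epsilon V_t,
$$
and put $f:=-\epsilon\,ZSZ$ and $g:=\sigma(Q)$. Note that $g$ is a fixed bilinear function of $P^{1/2}+\epsilon U$ and $\Sigma(P)^{1/2}+\epsilon V$. We have
$$
\Lambda(Q_t)-\Lambda(P_t)=\epsilon\left(A_tZ_t+Z_tA_t'+f_t\right)
\qquad\mbox{and}\qquad
\Sigma(Q)-\Sigma(P)=\epsilon\left(PSZ+ZSQ\right).
$$
So (\ref{sde}) and the identity of Lemma~\ref{lem-root} read
\begin{equation}\label{system}
Z=\Ga(f,g),\qquad
U=L_P^{-1}\left(Z-\epsilon\,U^2\right),\qquad
V=L_{\Sigma(P)}^{-1}\left(PSZ+ZSQ-\epsilon\,V^2\right).
\end{equation}

We claim that $Z,U,V\in\Ba_n$ for every $n$. Proposition~\ref{prop-entropy} says that $Z$ is bounded, and hence so is $Q$. Lemma~\ref{lem-root} gives $\Vert U\Vert\leq\sqrt\kappa\,\Vert Z\Vert$ and $\Vert V\Vert\leq\sqrt\kappa\,\Vert PSZ+ZSQ\Vert$. This settles the case $n=0$.

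Suppose that $Z,U,V\in\Ba_n$. By (a) and (b), the families
$$
Q=P+\epsilon Z,\qquad\epsilon U,\qquad\epsilon V,\qquad\epsilon\,U^2,\qquad\epsilon\,V^2,\qquad f,\qquad g
$$
all lie in $\Ba_{n+1}$. By (c), the first equation in (\ref{system}) gives $Z\in\Ba_{n+1}$. The other two then give $U,V\in\Ba_{n+1}$. This proves the claim, and shows that $f$ and $g$ lie in every $\Ba_n$ as well.

\medskip\noindent{\em Conclusion.}
Insert the expansions of $Z$ and $g$ in $\phi^{\epsilon}=P+\epsilon Z$ and $\MM^{\epsilon}=\int_0^{\,\cdot}g_s\cdot d\Wa_s$. Since $g^{[0]}=\sigma(P)$, the terms of order zero are $\phi$ and $\MM^0$. For $n\geq1$ and $k\geq0$ we find
\begin{align*}
\partial^n\phi&=n!\;\Ga\big(f^{[n-1]},g^{[n-1]}\big),&
\epsilon^{-n}\,\overline\partial^{\,n}\phi^{\epsilon}&=\Ga\big(\overline f^{\,n-1,\epsilon},\overline g^{\,n-1,\epsilon}\big),\\
\partial^k\MM&=k!\int_0^{\,\cdot}g^{[k]}_s\cdot d\Wa_s,&
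\epsilon^{-k}\,\overline\partial^{\,k}\MM^{\epsilon}&=\int_0^{\,\cdot}\overline g^{\,k,\epsilon}_s\cdot d\Wa_s .
\end{align*}
All the arguments of $\Ga$ and all the integrands are bounded families. Hence (\ref{main-phi}) follows from Lemma~\ref{lem-lin}, and (\ref{main-M}) follows from (\ref{bdg}). These estimates include the smoothness of both maps, so the theorem is proved.\qed

\medskip
When written out, the formula for $\partial^n\phi$ is the recursion by which \cite{bdn} defines the coefficients:
$$
d\,\partial^n\phi_t=\Big(A_t\,\partial^n\phi_t+\partial^n\phi_t\,A_t'-\sum_{1\leq k<n}\binom nk\,\partial^k\phi_t\,S\,\partial^{n-k}\phi_t\Big)\,dt+n\,d\,\partial^{n-1}\MM_t .
$$

\subsection{Proof of Corollary~\ref{cor-bdn} and of the bias estimate}\label{sec-proof-cor}

The norms increase with $m$, so we may take $m\geq2$. The time factors in Theorem~\ref{theo-main} are then at most $(1+t)^{1/2}$. This is bounded by $(1+t)^{n/2}$, and by $\overline e(t)$ with $l=1$. Moreover
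$$
\vert Q_0\vert\leq c\,(1+\Vert Q_0^{-1}\Vert)^q\,(1+\Vert Q_0\Vert)^q\leq c_{\delta}\left(1+\Vert Q_0^{-1}\Vert^q\right)e^{\delta\Vert Q_0\Vert}.
$$
This gives (\ref{bdn-1}) and (\ref{bdn-2}).

Equation (\ref{sde}) is unchanged when $(\epsilon,\Wa)$ is replaced by $(-\epsilon,-\Wa)$. By uniqueness, $\EE(\phi^{\epsilon}_t)$ is an even function of $\epsilon$, so $\EE(\partial^k\phi_t)=0$ for odd $k$. Taking expectations in (\ref{taylor}) with $n=4$ and using (\ref{main-phi}) gives (\ref{bias}).\qed

\begin{thebibliography}{99}

\bibitem{as}
S. Albeverio and B. Smii. Asymptotic expansions for SDE's with small multiplicative noise. arXiv:1312.2324 (2013).

\bibitem{bd17}
A.N. Bishop and P. Del Moral. On the stability of Kalman-Bucy diffusion processes. {\em SIAM J. Control Optim.} 55 (2017), 4015--4047.

\bibitem{bd19}
A.N. Bishop and P. Del Moral. On the stability of matrix-valued Riccati diffusions. {\em Electron. J. Probab.} 24 (2019), no. 84, 1--40.

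\bibitem{bd23}
A.N. Bishop and P. Del Moral. On the mathematical theory of ensemble (linear-Gaussian) Kalman-Bucy filtering. {\em Math. Control Signals Systems} 35 (2023). arXiv:2006.08843.

\bibitem{bdkr}
A.N. Bishop, P. Del Moral, K. Kamatani and B. R\'emillard. On one-dimensional Riccati diffusions. {\em Ann. Appl. Probab.} 29 (2019). arXiv:1711.10065.

\bibitem{bdn}
A.N. Bishop, P. Del Moral and A. Niclas. A perturbation analysis of stochastic matrix Riccati diffusions. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 884--916. arXiv:1709.05071.

\bibitem{bru}
M.-F. Bru. Wishart processes. {\em J. Theoret. Probab.} 4 (1991), 725--751.

\bibitem{csw}
X. Cheng, D. Sanz-Alonso and N. Waniorek. Time-uniform accuracy of ensemble Kalman filters with localization. arXiv:2609.23927 (2026).

\bibitem{coc}
J.M.C. Clark, D.L. Ocone and C. Coumarbatch. Relative entropy and error bounds for filtering of Markov processes. {\em Math. Control Signals Systems} 12 (1999), 346--360.

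\bibitem{dnr}
P. Del Moral, B. Nasri and B. R\'emillard. Fluctuations and long-time stability of multivariate ensemble Kalman filters. arXiv:2601.17392 (2026).

\bibitem{dn}
P. Del Moral and A. Niclas. A Taylor expansion of the square root matrix function. {\em J. Math. Anal. Appl.} 465 (2018). arXiv:1705.08561.

\bibitem{dt}
P. Del Moral and J. Tugaut. On the stability and the uniform propagation of chaos properties of ensemble Kalman-Bucy filters. {\em Ann. Appl. Probab.} 28 (2018). arXiv:1605.09329.

\bibitem{fw}
M.I. Freidlin and A.D. Wentzell. {\em Random Perturbations of Dynamical Systems}. Third edition, Springer (2012).

\bibitem{ha}
J.L. van Hemmen and T. Ando. An inequality for trace ideals. {\em Comm. Math. Phys.} 76 (1980), 143--148.

\bibitem{mps}
E. Mayerhofer, O. Pfaffel and R. Stelzer. On strong solutions for positive definite jump diffusions. {\em Stochastic Process. Appl.} 121 (2011), 2072--2086.

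\bibitem{wonham}
W.M. Wonham. On a matrix Riccati equation of stochastic control. {\em SIAM J. Control} 6 (1968), 681--697.

\end{thebibliography}

\end{document}
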